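# Rounding Følner subspaces in non-cocommutative Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartholdi proved that, in a module coalgebra over a cocommutative Hopf algebra, a Følner subspace can be replaced by a subcoalgebra with no loss in the Følner constant. We prove a rounding theorem that contains his and applies to the regular module of every stably finite Hopf algebra, over any field. This covers all Noetherian, PI and residually finite-dimensional Hopf algebras. We also show that the unrestricted generalization is false. There is a module coalgebra with Følner subspaces but no Følner subcoalgebras, and lossless rounding fails in the regular module of some Hopf algebra.

## 1. Results

Let $H$ be a Hopf algebra over a field $k$. Its antipode $S$ need not be bijective. A *module coalgebra* is a coalgebra $M$ with a left $H$-action such that $H\otimes M\to M$ is a coalgebra map. We use Sweedler notation without summation signs.

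Following Elek [E] and Bartholdi [B2], a left $H$-module $M$ is *algebraically amenable* if, for every finite-dimensional $F\le H$ and every $\epsilon>0$, some finite-dimensional $E\le M$ satisfies
$$\dim(E+FE)<(1+\epsilon)\dim E.$$
A module coalgebra is *amenable* if $E$ can always be chosen to be a subcoalgebra. These terms apply to $H$ through its regular module.

### Previous results

For group algebras the two notions agree [B1], [G, §3.6]. Bartholdi [B2, Theorems A and 1.1] proved that they agree for every module coalgebra over a *cocommutative* Hopf algebra, with no loss in the Følner constant.

In the sequel [B3, Lemma 1.1 and Corollary 1.2] he proved a tensor-factor inequality and deduced that all nonzero modules over an amenable cocommutative Hopf algebra are algebraically amenable. That paper also extends rounding to graded Hopf superalgebras with cocommutative degree-zero part.

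These are the strongest rounding theorems I know. Their proofs use complete flags of subcoalgebras, so they require all simple comodules to be one-dimensional after field extension. For compact quantum groups there is a separate analytic theory of Følner conditions, based on positivity [HI], [K].

### New results

A ring $R$ is *stably finite* (or weakly finite) if $ab=1$ implies $ba=1$ in every matrix ring $M_n(R)$. The condition passes to $R^{\mathrm{op}}$. It holds for one-sided Noetherian rings, PI algebras, residually finite-dimensional algebras and subrings of division rings. It also holds for subalgebras of finite von Neumann algebras, such as the Hopf algebras of compact quantum groups of Kac type.

Call a subcoalgebra $A\le H$ *admissible* for a module $M$ if each simple subcoalgebra $D\le A$ satisfies at least one of the following:

- **(a)** $D$ is cocommutative.
- **(b)** $D$ lies in a commutative Hopf subalgebra of $H$.
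- **(c)** $D$ lies in a stably finite Hopf subalgebra $K\le H$, and $M$ embeds in a flat $K$-module.

**Theorem A.** *Let $M$ be an $H$-module coalgebra and let $A\le H$ be a finite-dimensional subcoalgebra admissible for $M$. Let $G\le M$ be a nonzero finite-dimensional subcoalgebra. Among the nonzero subspaces $E\le G$ minimizing $\dim AE/\dim E$ there is a largest one, and it is a subcoalgebra.*

*Consequently, if $H$ is admissible for $M$, then:*

1. *For every finite-dimensional subcoalgebra $F\le H$ and every nonzero finite-dimensional $E\le M$, there is a nonzero finite-dimensional subcoalgebra $C\le M$ with*
$$\frac{\dim(C+FC)}{\dim C}\le\frac{\dim(E+FE)}{\dim E}.$$
2. *If $M$ is algebraically amenable, then $M$ and all its quotient module coalgebras are amenable.*

There are two main cases.

- **Every stably finite Hopf algebra $H$ is admissible for $M=H$.** Nothing is assumed about its coalgebra structure.
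- $H$ is admissible for **every** $M$ if its coradical is cocommutative, or lies in a commutative or finite-dimensional Hopf subalgebra. (A finite-dimensional Hopf algebra is Frobenius, so its modules embed in free modules.) This includes all pointed Hopf algebras and recovers Bartholdi's theorem.

**Theorem B.** *Suppose that $H$ is admissible for its regular module, for example stably finite, or that $H$ is a domain. The following are equivalent:*

1. *$H$ is algebraically amenable.*
2. *$H$ is amenable.*
3. *Every nonzero $H$-module is algebraically amenable.*
4. *Every nonzero $H$-module coalgebra is amenable.*

The next theorem shows that cocommutativity cannot simply be deleted from Bartholdi's theorem, and that stable finiteness cannot be deleted from (c).

**Theorem C.**

1. *Over every field there is a finitely generated Hopf algebra with a module coalgebra that is algebraically amenable but not amenable.*
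2. *There are a cosemisimple complex Hopf algebra $H$, a finite-dimensional subcoalgebra $A\ni1$ and a finite-dimensional subspace $E\le H$ such that $\dim AE<15\dim E$, whereas $\dim AC\ge16\dim C$ for every finite-dimensional subcoalgebra $C\le H$.*

I do not know whether conditions 1 and 2 of Theorem B are equivalent for every Hopf algebra.

### Method

The largest minimizer in Theorem A is the first step of the Harder–Narasimhan filtration of a Kronecker module. It is canonical, so it is invariant under symmetries. The key point, Lemma 3, is that it remains invariant under symmetries with coefficients in any stably finite ring. The coaction is such a symmetry.

The use of stable finiteness in Hopf algebra theory follows Skryabin [Sk]. The filtration argument in Lemma 7 is adapted from Bartholdi's density argument.

Besides textbook facts, Theorems A and B use one external result.

**Noncommutative rank theorem** (see [IQS, Theorem 1.5 and Corollary 1.7] for arbitrary fields and for its history). *Let $\mathcal B\le M_N(k)$ be a linear subspace with $\dim\mathcal BP\ge\dim P$ for all $P\le k^N$. Then $\mathcal B\otimes M_r(k)$ contains an invertible matrix for some $r\ge1$.*

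## 2. Pencils and their cores

Fix a finite-dimensional vector space $X$. An *$X$-pencil*, or Kronecker module, is a pair of vector spaces $T=(T_0,T_1)$ with a linear map $X\otimes T_0\to T_1$, written $x\otimes t\mapsto xt$. Morphisms are pairs of linear maps commuting with every $x\in X$. Put
$$h(T)=\inf\left\{\frac{\dim XP}{\dim P}: 0\ne P\le T_0,\ \dim P<\infty\right\},$$
with $h(T)=\infty$ if $T_0=0$.

**Lemma 1.**

1. *For a subpencil $T'\le T$ we have $h(T')\ge h(T)\ge\min\{h(T'),h(T/T')\}$.*
2. *Extending scalars to the algebraic closure $\bar k$ does not change $h(T)$.*

*Now let $T$ be finite-dimensional with $T_0\neq0$, and put $\lambda=h(T)$.*

3. *There is a largest subspace $C\le T_0$ with $\dim XC=\lambda\dim C$. It is nonzero, and $h(T_0/C,\,T_1/XC)>\lambda$. We call $C$ the* core *of $T$.*
4. *If $f_1,\dots,f_r$ are morphisms from $(C,XC)$ to a pencil $T'$, then $P=\sum_j f_j(C)$ satisfies $\dim XP\le\lambda\dim P$. In particular, $P=0$ if $h(T')>\lambda$.*

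*Proof.* (1) The first inequality is clear. If $\bar P$ is the image of $P$ in $T_0/T_0'$, then $\dim XP\ge\dim X(P\cap T'_0)+\dim X\bar P$. This gives the second.

(2) Extending scalars cannot increase $h$. Conversely, a finite-dimensional subspace over $\bar k$ is defined over a finite extension $k'$. Its ratio is the same whether dimensions are taken over $k'$ or over $k$. Over $k$, the pencil $T\otimes k'$ is a finite direct sum of copies of $T$, so (1) applies.

(3) The function $\delta(P)=\dim XP-\lambda\dim P$ is nonnegative, vanishes at some $P\ne0$, and satisfies
$$\delta(P+P')+\delta(P\cap P')\le\delta(P)+\delta(P').$$
So its zeros are closed under sums, and there is a largest one, $C$. For $P\supsetneq C$ we have $\delta(P)>0$, that is, $\dim(XP/XC)>\lambda\dim(P/C)$. Only finitely many ratios occur, so the infimum is also greater than $\lambda$.

(4) For $r=1$, let $C'$ be the kernel of $f_1$ on $C$. The surjection $XC\to XP$ kills $XC'$, so
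$$\dim XP\le\dim XC-\dim XC'\le\lambda(\dim C-\dim C')=\lambda\dim P.$$
For $r>1$, put $P'=\sum_{j<r}f_j(C)$, apply this case in $T'/(P',XP')$, and use induction. ∎

A matrix $\varphi\in M_{m\times n}(X)$ defines a linear map $T_0^n\to T_1^m$.

**Lemma 2.** *Let $T$ be finite-dimensional with $0<\lambda=h(T)<\infty$. There are positive integers $m,n$ with $n=\lambda m$ and a matrix $\varphi\in M_{m\times n}(X)$ such that $\varphi\colon T_0^n\to T_1^m$ is injective.*

*Proof.* Write $\lambda=a/b$ with positive integers $a,b$. Put $U=T_0^a$ and $W=T_1^b$, and let $\mathcal B$ be the image of $M_{b\times a}(X)$ in $\operatorname{Hom}(U,W)$. For $P\le U$, let $P'\le T_0$ be the span of all coordinates of elements of $P$. Then $\mathcal BP=(XP')^b$, so
$$\dim\mathcal BP\ge a\dim P'\ge\dim P.$$
In particular $\dim U\le\dim W$. Choose $U'$ with $\dim(U\oplus U')=\dim W$.

The space $\mathcal B\oplus\operatorname{Hom}(U',W)$ of maps $U\oplus U'\to W$ satisfies the hypothesis of the noncommutative rank theorem, since it sends any subspace not contained in $U$ onto $W$. Restricting the resulting invertible map to $U^r$ gives $\varphi$, with $n=ra$ and $m=rb$. ∎

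**Lemma 3 (rigidity of the core).** *Let $T$ be a finite-dimensional pencil with core $C_0$, and put $C_1=XC_0$. Let $R$ be a stably finite $k$-algebra, and let $g_i$ be an automorphism of the right $R$-module $T_i\otimes R$, for $i=0,1$. Suppose that*
$$X\cdot g_0(C_0\otimes R)\subseteq g_1(C_1\otimes R),$$
*where $X$ acts on the first tensor factor. Then $g_0(C_0\otimes R)=C_0\otimes R$.*

*Proof.* Put $\lambda=h(T)$ and $C_i'=g_i(C_i\otimes R)$. Each $C_i'$ is a direct summand of $T_i\otimes R$ and has a basis of size $\dim C_i$.

We first show that $C_0'\subseteq C_0\otimes R$. If $\lambda=0$, then $C_0=\{t:Xt=0\}$ and $C_1'=0$, so this is immediate.

Suppose $\lambda>0$, and take $\varphi$ from Lemma 2. The map $\varphi\otimes\mathrm{id}_R$ has an $R$-linear left inverse. Since $C_0'$ is a direct summand, its restriction
$$(C_0')^n\longrightarrow(C_1')^m$$
also has a left inverse. Both modules have bases of size $n\dim C_0=m\dim C_1$. By stable finiteness, the restriction is bijective.

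Let $f\colon R\to k$ be any linear functional, and put $P_i=(\mathrm{id}\otimes f)(C_i')\le T_i$. The map $\mathrm{id}\otimes f$ commutes with $X$. Hence $XP_0\subseteq P_1$ and $\varphi(P_0^n)=P_1^m$, and therefore
$$\dim XP_0\le\dim P_1\le\lambda\dim P_0.$$
By the definition of the core, $P_0\subseteq C_0$. Since $f$ was arbitrary, $C_0'\subseteq C_0\otimes R$.

This inclusion splits, and both modules have bases of size $\dim C_0$. By stable finiteness it is an equality. ∎

**Proposition 4.** *Let $K$ be a stably finite Hopf algebra. Let $T$ be a finite-dimensional $X$-pencil with $T_0\ne0$. Suppose that $X,T_0,T_1$ are all right, or all left, $K$-comodules, and that $X\otimes T_0\to T_1$ is colinear. Then the core of $T$ is a subcomodule.*

*Proof.* Let $C$ be the core. For right comodules, define right $K$-linear automorphisms of $T_i\otimes K$ by
$$g_i(t\otimes r)=t_{(0)}\otimes S(t_{(1)})r,\qquad g_i^{-1}(t\otimes r)=t_{(0)}\otimes t_{(1)}r.$$
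By colinearity,
$$g_1(x_{(0)}t\otimes x_{(1)}r)=x_{(0)}t_{(0)}\otimes S(t_{(1)})S(x_{(1)})x_{(2)}r=x\cdot g_0(t\otimes r).$$
So Lemma 3 applies with $R=K$. For $t\in C$ it gives $t_{(0)}\otimes t_{(1)}=g_0^{-1}(t\otimes1)\in C\otimes K$.

For left comodules, define left $K$-linear automorphisms of $T_i\otimes K$ by
$$g_i(t\otimes r)=t_{(0)}\otimes r\,t_{(-1)},\qquad g_i^{-1}(t\otimes r)=t_{(0)}\otimes rS(t_{(-1)}).$$
Now
$$g_1(x_{(0)}t\otimes rS(x_{(-1)}))=x_{(0)}t_{(0)}\otimes rS(x_{(-2)})x_{(-1)}t_{(-1)}=x\cdot g_0(t\otimes r).$$
Lemma 3 with $R=K^{\mathrm{op}}$ gives $t_{(0)}\otimes t_{(-1)}\in C\otimes K$ for $t\in C$. ∎

## 3. Tensoring a pencil with a module

Let $X$ be a finite-dimensional right or left $H$-comodule. In either case write the coaction as $x\mapsto x_{[0]}\otimes x_{[1]}\in X\otimes H$, exchanging the factors for a left comodule. For an $X$-pencil $T$ and a left $H$-module $N$, define the pencil $T\otimes N=(T_0\otimes N,\,T_1\otimes N)$ by
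$$x(t\otimes n)=x_{[0]}t\otimes x_{[1]}n.$$
Call the pair $(X,N)$ *good* if
$$h(T\otimes N)\ge h(T)\quad\text{for every finite-dimensional $X$-pencil }T.$$
This is a version for pencils of the inequality in [B3, Lemma 1.1].

**Lemma 5.** *If $K$ is a stably finite Hopf algebra, then $(X,K)$ is good for every finite-dimensional right or left $K$-comodule $X$.*

*Proof.* Let $T$ be a finite-dimensional pencil and let $0\ne Z\le T_0\otimes K$ be finite-dimensional. Choose finite-dimensional subcoalgebras $G,G'\le K$ such that $Z\le T_0\otimes G$ and $T'=(T_0\otimes G,\,T_1\otimes G')$ is a subpencil of $T\otimes K$.

Let $K$ coact on both components of $T'$ through $\Delta$ on the second factor, on the same side as it coacts on $X$. The structure map of $T'$ is colinear, by coassociativity and multiplicativity of $\Delta$. By Proposition 4, the core $C$ of $T'$ is a subcomodule.

The map $\mathrm{id}\otimes\varepsilon\colon T'\to T$ is a morphism of pencils. It is nonzero on $C$, because each element of $C$ is recovered by applying the coaction and then applying $\mathrm{id}\otimes\varepsilon$ to the factor in $C$. Lemma 1(4) now gives
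$$h(T)\le h(T')\le\dim XZ/\dim Z.\qquad∎$$

**Lemma 6.** *For fixed $X$, the class of modules $N$ with $(X,N)$ good is closed under submodules, extensions, direct products and directed colimits.*

*Proof.* Submodules and extensions are covered by Lemma 1(1). Let $Z\le T_0\otimes N$ be finite-dimensional.

If $N$ is a product, the projection to some finite subproduct is injective on $Z$. It cannot increase $\dim XZ$.

If $N=\varinjlim N_\alpha$, lift $Z$ isomorphically to some $Z_\alpha\le T_0\otimes N_\alpha$. The kernel of $XZ_\alpha\to XZ$ is finite-dimensional, so it vanishes at a later stage. At that stage the lift has the same ratio as $Z$. ∎

**Lemma 7.** *Let $X'\le X$ be a subcomodule. If $(X',N)$ and $(X/X',N)$ are good, then so is $(X,N)$.*

*Proof.* Consider finite-dimensional spaces $V\neq0$, $L\le X\otimes V$ and $Z\le V\otimes N$. Put
$$\mu(L)=\max_{0\ne P\le V}\frac{\dim(L\cap(X\otimes P))}{\dim P},\qquad \mu(Z)=\max_{0\ne P\le V}\frac{\dim(Z\cap(P\otimes N))}{\dim P}.$$
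Let $\theta(x\otimes v\otimes n)=x_{[0]}\otimes v\otimes x_{[1]}n$, and put
$$I(L,Z)=\{w\in X\otimes Z:\theta w\in L\otimes N\}.$$

*Step 1: reformulation.* In testing goodness we may replace $T_1$ by $XT_0$, and so assume $T=(V,(X\otimes V)/L)$. Then $h(T)=\dim X-\mu(L)$ and $\dim XZ=\dim X\dim Z-\dim I(L,Z)$. Thus $(X,N)$ is good if and only if
$$\dim I(L,Z)\le\mu(L)\dim Z\quad\text{for all }V,L,Z.\tag{1}$$

*Step 2: condition (1) is equivalent to*
$$\dim I(L,Z)\le\mu(Z)\dim L\quad\text{for all }V,L,Z.\tag{2}$$
A flag $0=V_0<\dots<V_r=V$ filters $L$ and $Z$, with graded pieces $L_j\le X\otimes(V_j/V_{j-1})$ and $Z_j\le (V_j/V_{j-1})\otimes N$. The map $\theta$ preserves the induced filtration, so the $j$-th graded piece of $I(L,Z)$ embeds in $I(L_j,Z_j)$. Hence
$$\dim I(L,Z)\le\sum_j\dim I(L_j,Z_j).$$

Choose $V_1$ attaining $\mu(L)$. Repeat with the image of $L$ in $X\otimes (V/V_1)$, and continue. This gives a flag for which
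$$m_j:=\mu(L_j)=\frac{\dim L_j}{\dim(V_j/V_{j-1})}.$$
We have $m_j\ge m_{j+1}$, since otherwise $V_{j+1}/V_{j-1}$ would have a larger ratio than $V_j/V_{j-1}$. Put $m_{r+1}=0$. If (1) holds, summation by parts gives
$$\begin{aligned}\dim I(L,Z)&\le\sum_jm_j\dim Z_j=\sum_j(m_j-m_{j+1})\dim\bigl(Z\cap(V_j\otimes N)\bigr)\\&\le\mu(Z)\sum_j(m_j-m_{j+1})\dim V_j=\mu(Z)\dim L.\end{aligned}$$
So (1) implies (2). The converse is the same argument with $L$ and $Z$ exchanged.

*Step 3: condition (2) passes to extensions.* Put $L'=L\cap(X'\otimes V)$, and let $L''$ be the image of $L$ in $(X/X')\otimes V$. The natural map $I(L,Z)\to I(L'',Z)$ has kernel $I(L',Z)$. By (2) for $X'$ and $X/X'$,
$$\dim I(L,Z)\le\mu(Z)(\dim L'+\dim L'')=\mu(Z)\dim L.\qquad∎$$

**Proposition 8.** *If a finite-dimensional subcoalgebra $A$ is admissible for $M$, then $(A,M)$ is good, whether $A$ is regarded as a right or as a left comodule.*

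*Proof.* By Lemma 7 it suffices to treat each composition factor $X$ of $A$. It is a comodule over a simple subcoalgebra $D\le A$. By Lemma 1(2), a pair is good if it becomes good over $\bar k$.

*Case (a).* Over $\bar k$, all composition factors of $X$ are one-dimensional. By Lemma 7 we may assume that $X$ is spanned by $x$, with coaction $x\mapsto x\otimes g$ for a group-like $g$. If $x\colon T_0\to T_1$ is not injective, then $h(T)=0$. Otherwise $x\otimes g$ is injective on $T_0\otimes M$, because $g$ is invertible. In both cases $h(T\otimes M)\ge h(T)$.

*Case (b).* We may assume that $k=\bar k$ and that $X$ is a comodule over a finitely generated commutative Hopf subalgebra $K$. We show that $(X,N)$ is good for every $K$-module $N$.

Every $N$ is a directed union of finitely generated modules. By Krull's intersection theorem, a finitely generated $N$ embeds in the product of the modules $N/\mathfrak m^jN$, over all maximal ideals $\mathfrak m$ and all $j$. These have finite composition series with one-dimensional factors. By Lemma 6, we may therefore assume that $N$ is given by a character $\chi$. Then $T\otimes N$ is $T$ precomposed with the automorphism $x\mapsto x_{[0]}\chi(x_{[1]})$ of $X$. So $h(T\otimes N)=h(T)$.

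*Case (c).* By the Govorov–Lazard theorem, a flat $K$-module is a directed colimit of finitely generated free modules. Apply Lemmas 5 and 6. ∎

## 4. Proofs of Theorems A and B

**Proof of Theorem A.** Consider the $A$-pencil $(G,AG)$. Its core $C$ is the largest minimizer in the statement. Put $\lambda=h(G,AG)$ and $\bar T=(G/C,\,AG/AC)$. By Proposition 8 and Lemma 1(3), for either comodule structure on $A$,
$$h(\bar T\otimes M)\ge h(\bar T)>\lambda.$$

Both $G$ and $AG$ are subcoalgebras. Regard $A$ as a right comodule. The module-coalgebra identity says that
$$y\longmapsto\overline{y_{(1)}}\otimes y_{(2)}$$
is a morphism $(C,AC)\to\bar T\otimes M$. By Lemma 1(4) it kills $C$, so $\Delta C\subseteq C\otimes M$.

Regarding $A$ as a left comodule and using $y\mapsto\overline{y_{(2)}}\otimes y_{(1)}$ gives $\Delta C\subseteq M\otimes C$. Hence $\Delta C\subseteq C\otimes C$.

For consequence 1, take $A=k1+F$ and any finite-dimensional subcoalgebra $G\supseteq E$.

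For consequence 2, enlarge the test space to a finite-dimensional subcoalgebra $F$, choose a Følner subspace $E$ for $F$, and take $A$ and $C$ as above. If $q$ is any morphism of module coalgebras with source $M$, then $q(C)$ is a subcoalgebra. It is nonzero because $q$ preserves the counit. By Lemma 1(4), $\dim Aq(C)\le\lambda\dim q(C)$, and $\lambda\le\dim AE/\dim E$. ∎

**Proof of Theorem B.** Each of conditions 2–4 implies condition 1, and 4 implies 2. Assume condition 1.

Suppose first that $H$ is a domain. Given nonzero $a,b\in H$, choose a finite-dimensional $E$ with $\dim(aE+bE)<2\dim E$. Then $aE\cap bE\ne0$. So $H$ is a right Ore domain, embeds in a division ring, and is stably finite. Thus in all cases $H$ is admissible for its regular module.

Let $A\ni1$ be a finite-dimensional subcoalgebra and let $\epsilon>0$. Choose a finite-dimensional subcoalgebra $G\le H$ containing a subspace $E$ with $\dim AE<(1+\epsilon)\dim E$. By Theorem A, the core $C$ of $(G,AG)$ is a subcoalgebra, with ratio $\lambda<1+\epsilon$.

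Let $W$ be a nonzero finite-dimensional subspace of a module $N$. Then $CW\ne0$, because $\varepsilon(c)w=S(c_{(1)})c_{(2)}w$ and $\varepsilon(C)\neq0$. Apply Lemma 1(4) to the maps $y\mapsto yw$, with $w$ running through a basis of $W$. This gives
$$\dim ACW\le\lambda\dim CW,$$
which proves condition 3. If $N$ is a module coalgebra, choose $W$ to be a subcoalgebra. Then $CW$ is a subcoalgebra, which proves condition 4. ∎

## 5. Proof of Theorem C(1)

Let $k$ be any field, and put
$$c=(c_{ab})=\begin{pmatrix}1&1&0\\0&1&0\\0&0&1\end{pmatrix},\qquad c^{-1}=(c^{ab}).$$
Then $\sum_{a,b}c_{ab}c^{ab}=2$. Let $H$ be the Hopf algebra of Dubois-Violette and Launer [DL]. It is generated by the entries of a $3\times3$ matrix $u$, subject to
$$ucu^t=c,\qquad u^tc^{-1}u=c^{-1},$$
with $\Delta u_{ab}=\sum_fu_{af}\otimes u_{fb}$, $\varepsilon(u_{ab})=\delta_{ab}$ and $S(u)=cu^tc^{-1}$. Let $A$ be the subcoalgebra spanned by $1$ and the $u_{ab}$.

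The construction below is modelled on the description of $SL_q(2)$-module categories by graphs [EO]. We verify it directly.

### Chains

A *chain* consists of nonzero finite-dimensional spaces $V_i$ for $i\in\mathbb Z$, and maps $p^a_{ij}\colon V_i\to V_j$ for $|i-j|=1$ and $a=1,2,3$. Writing $s^a_{ij}=\sum_bc_{ab}p^b_{ij}$, we require, for every $i$ and all neighbours $j,l$ of $i$,
$$\sum_ap^a_{ij}s^a_{li}=\delta_{jl}\,\mathrm{id},\qquad\sum_{j=i\pm1}s^a_{ji}p^b_{ij}=\delta_{ab}\,\mathrm{id}.\tag{3}$$
These equations say that the $p$'s and $s$'s give mutually inverse maps between $V_i^{3}$ and $V_{i-1}\oplus V_{i+1}$. In particular,
$$3\dim V_i=\dim V_{i-1}+\dim V_{i+1}.\tag{4}$$
Shifts and direct sums of chains are chains.

**Lemma 9.** *There is a chain with $V_0=V_1=k$.*

*Proof.* Call an edge $\{i,j\}$ *normalized* if $\sum_ap^a_{ij}s^a_{ji}=\mathrm{id}$ and $\sum_ap^a_{ji}s^a_{ij}=\mathrm{id}$. Setting $p^a_{01}=p^a_{10}=\delta_{a1}$ makes $\{0,1\}$ normalized.

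Suppose $\{i,j\}$ is normalized and the other neighbour $l$ of $i$ has not yet been treated. For $e=(e^{ab})\in\operatorname{End}(V_i^3)$, put
$$\tau(e)=\sum_{a,b,f}c^{fa}c_{fb}\,e^{ab}\in\operatorname{End}(V_i).$$
Then $\tau(1)=2\,\mathrm{id}$. The matrix $e=(s^a_{ji}p^b_{ij})$ is idempotent, and $\tau(e)=\sum_fp^f_{ji}s^f_{ij}=\mathrm{id}$.

Let $V_l$ be the image of $1-e$. Let $(s^a_{li})_a$ be its inclusion in $V_i^3$, and let $(p^b_{il})_b$ be the projection $1-e$ onto it. These determine $p_{li}$ and $s_{il}$, and (3) holds at $i$. The new edge is normalized, because
$$\sum_fp^f_{li}s^f_{il}=\tau(1-e)=\mathrm{id}.$$
Continue in both directions. By (4), the dimensions are $\dots,5,2,1,1,2,5,\dots$, so no space is zero. ∎

### The module coalgebra of a chain

For a chain $V$, let $M(V)=\bigoplus_iV_i^*\otimes V_i$ be the direct sum of matrix coalgebras. Thus $\varepsilon(\xi\otimes v)=\xi(v)$ and $\Delta(\xi\otimes v)=\sum_\nu(\xi\otimes v_\nu)\otimes(\xi_\nu\otimes v)$, for dual bases $(v_\nu),(\xi_\nu)$. For $\xi\otimes v\in V_i^*\otimes V_i$, define
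$$u_{ab}(\xi\otimes v)=\sum_{j=i\pm1}\xi s^a_{ji}\otimes p^b_{ij}v.$$

To check the relations of $H$, write
$$u_{ab}u_{a'b'}(\xi\otimes v)=\sum_{j=i\pm1}\ \sum_{l=j\pm1}\xi s^{a'}_{ji}s^a_{lj}\otimes p^b_{jl}p^{b'}_{ij}v.$$
Multiply by $c_{bb'}$ and sum over $b,b'$. By (3), the second factor becomes $\delta_{il}v$, and then $\sum_js^{a'}_{ji}s^a_{ij}=c_{aa'}\mathrm{id}$. This is the first relation.

Multiply instead by $c^{aa'}$ and sum over $a,a'$. The first factor becomes $\delta_{il}\xi$, and then $\sum_jp^b_{ji}p^{b'}_{ij}=c^{bb'}\mathrm{id}$. This is the second relation.

For $y=\xi\otimes v$, the second equation in (3) gives $\varepsilon(u_{ab}y)=\delta_{ab}\varepsilon(y)$. By the first equation in (3), the tensor $\sum_{f,\nu}p^f_{ij}v_\nu\otimes\xi_\nu s^f_{li}$ is the identity tensor of $V_j$ if $j=l$, and is zero otherwise. Hence
$$\sum_fu_{af}y_{(1)}\otimes u_{fb}y_{(2)}=\Delta(u_{ab}y).$$
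The $u_{ab}$ generate $H$, so $M(V)$ is a module coalgebra.

### The example

Take $V$ from Lemma 9, and put
$$W^r_i=V_i\oplus V_{i-r},\qquad M=\bigoplus_{r\ge1}M(W^r).$$

*$M$ is not amenable.* Every subcoalgebra of $M$ is a sum of blocks $(W_i^r)^*\otimes W_i^r$. Suppose a finite-dimensional subcoalgebra $C$ contains the block $(r,i)$. By (3), for each neighbour $j$ of $i$, some $s^a_{ji}$ and some $p^b_{ij}$ are nonzero. So the subcoalgebra $AC$ projects nontrivially to the blocks $(r,i\pm1)$, and therefore contains them.

Put $w_i=\dim W_i^r$. By (4), $9w_i^2\le2(w_{i-1}^2+w_{i+1}^2)$. Sum this over the blocks of $C$. Each block of $AC$ is counted at most twice, so
$$\dim AC\ge\tfrac94\dim C.$$

*$M$ is algebraically amenable.* Put $\rho=(3+\sqrt5)/2$. Solving (4) gives
$$d_i:=\dim V_i=(\rho^{\,i-1/2}+\rho^{\,1/2-i})/\sqrt5.$$
Inside $M(W^r)$, consider the off-diagonal corners $N_i=V_{i-r}^*\otimes V_i$. They satisfy $AN_i\subseteq N_{i-1}+N_i+N_{i+1}$. There are constants $\alpha,\beta>0$, independent of $r$ and $i$, with
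$$\alpha\rho^r\le\dim N_i=d_{i-r}d_i\le\beta\rho^r\qquad(0\le i\le r).$$
Any finite-dimensional $F\le H$ lies in some $A^m$. For $r>2m$, put $E=\bigoplus_{i=m}^{r-m}N_i$. Then $E+FE\subseteq\bigoplus_{i=0}^rN_i$, so
$$\frac{\dim(E+FE)}{\dim E}\le1+\frac{2m\beta}{(r-2m+1)\alpha}.$$
The right side tends to $1$ as $r\to\infty$. ∎

## 6. Proof of Theorem C(2)

Work over $\mathbb C$. Let $L_i$ be the simple $SL_2$-module of dimension $i+1$.

We use the case $q=1$ of [Bi, Theorem 1.1]: *if $n\ge2$ and $c\in GL_n(\mathbb C)$ satisfies $\operatorname{tr}(c^tc^{-1})=-2$, then $\operatorname{Rep}SL_2$ is monoidally equivalent to the category of finite-dimensional comodules over the Dubois-Violette–Launer Hopf algebra of $c$, with $L_1$ corresponding to the fundamental $n$-dimensional comodule.*

Take $c$ to be the block sum of the $6\times6$ identity and an invertible skew-symmetric $8\times8$ matrix. This gives a fibre functor on $\operatorname{Rep}SL_2$ sending $L_j$ to a space of dimension $e_j$, with $e_1=14$. Since $L_j\le L_1^{\otimes j}$, we have $e_j\le14^j$.

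Let $\Gamma=(SL_2\times SL_2)\rtimes\mathbb Z/2$, where $\mathbb Z/2$ exchanges the factors. Define a fibre functor $\omega$ on $\operatorname{Rep}\Gamma$ as follows. Restrict to $SL_2\times SL_2$, then use the usual fibre functor on the first factor and the new one on the second. Thus $L_i\boxtimes L_j$ receives dimension $(i+1)e_j$.

Tannaka reconstruction [EGNO, §5.4] gives a Hopf algebra $H$ whose category of finite-dimensional comodules is $\operatorname{Rep}\Gamma$, with forgetful functor $\omega$. It is the direct sum of simple subcoalgebras $H_\pi$, indexed by the irreducible representations $\pi$ of $\Gamma$. Here $\dim H_\pi=D_\pi^2$, where $D_\pi=\dim\omega(\pi)$.

The irreducibles are $\pi_{ij}=\operatorname{Ind}(L_i\boxtimes L_j)$ for $i<j$, together with the two extensions $\pi_{ii}^\pm$ of each $L_i\boxtimes L_i$. Put $X=\pi_{01}$ and $A=\mathbb C1+H_X$. The ordinary dimension of $X$ is $4$, while $D_X=16$.

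**Subcoalgebras.** We use the standard Kesten-type estimate for fusion rules (cf. [HI]). The multiplicity matrix $n_{\pi\sigma}=[X\otimes\pi:\sigma]$ has $\ell^2$-operator norm at most $4$. Indeed, it represents multiplication by the character of $X$ on the square-integrable class functions of a maximal compact subgroup of $\Gamma$.

Let $C=\bigoplus_{\pi\in\Phi}H_\pi$, with $\Phi$ finite. Then $AC$ contains $H_\sigma$ whenever $n_{\pi\sigma}>0$ for some $\pi\in\Phi$. Hence
$$16\dim C=\sum_{\pi\in\Phi}\sum_\sigma D_\pi n_{\pi\sigma}D_\sigma\le4\sqrt{\dim C}\,\sqrt{\dim AC}.$$
Therefore $\dim AC\ge16\dim C$.

**Subspaces.** Let $g\in H$ be the group-like element given by the sign character of $\mathbb Z/2$. Put $E_m=A^m(1-g)$. Then $E_m\ne0$ and $AE_m=E_{m+1}$.

For $i<j$, there is an isomorphism $\pi_{ij}\otimes\mathrm{sgn}\cong\pi_{ij}$ that is $+1$ on $L_i\boxtimes L_j$ and $-1$ on $L_j\boxtimes L_i$. So in a suitable basis the matrix $v$ of coefficients of $\omega(\pi_{ij})$ satisfies $vg=JvJ$. Here $J=\operatorname{diag}(1,-1)$, with blocks of sizes $(i+1)e_j$ and $(j+1)e_i$. Thus $H_{\pi_{ij}}(1-g)$ is spanned by the entries of the off-diagonal blocks of $v$, and has dimension $2(i+1)(j+1)e_ie_j$.

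For $i=j$, we have $H_{\pi_{ii}^-}=H_{\pi_{ii}^+}g$ and $g^2=1$. So $(H_{\pi_{ii}^+}+H_{\pi_{ii}^-})(1-g)$ has dimension $(i+1)^2e_i^2$.

Only representations with $i+j\le m$ occur in $A^m$. Consequently
$$\dim E_m\le\sum_{\substack{i,j\ge0\\ i+j\le m}}(i+1)(j+1)e_ie_j\le(m+1)^4\,14^m.$$
This is less than $15^m$ for large $m$. Hence some $m$ satisfies $\dim AE_m<15\dim E_m$. ∎

## References

- [B1] L. Bartholdi, *On amenability of group algebras, I*, Israel J. Math. 168 (2008).
- [B2] L. Bartholdi, *Amenability of Lie, group and Hopf algebras*, arXiv:2609.10373.
- [B3] L. Bartholdi, *On extensive amenability of algebras*, arXiv:2610.00364.
- [Bi] J. Bichon, *The representation category of the quantum group of a non-degenerate bilinear form*, Comm. Algebra 31 (2003); arXiv:math/0111114.
- [DL] M. Dubois-Violette and G. Launer, *The quantum group of a non-degenerate bilinear form*, Phys. Lett. B 245 (1990).
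- [E] G. Elek, *The amenability of affine algebras*, J. Algebra 264 (2003).
- [EGNO] P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, *Tensor Categories*, Amer. Math. Soc., 2015.
- [EO] P. Etingof and V. Ostrik, *Module categories over representations of $SL_q(2)$ and graphs*, Math. Res. Lett. 11 (2004).
- [G] M. Gromov, *Entropy and isoperimetry for linear and non-linear group actions*, Groups Geom. Dyn. 2 (2008).
- [HI] F. Hiai and M. Izumi, *Amenability and strong amenability for fusion algebras with applications to subfactor theory*, Internat. J. Math. 9 (1998).
- [IQS] G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, *Constructive non-commutative rank computation is in deterministic polynomial time*, Comput. Complexity 27 (2018); arXiv:1512.03531.
- [K] D. Kyed, *$L^2$-Betti numbers of coamenable quantum groups*, arXiv:0704.1582.
- [Sk] S. Skryabin, *Projectivity and freeness over comodule algebras*, Trans. Amer. Math. Soc. 359 (2007); arXiv:math/0610657.
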